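\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
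\newcommand{\sH}{\mathcal H}
\newcommand{\sM}{\mathcal M}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\sS}{\mathcal S}
\newcommand{\sU}{\mathcal U}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\A}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{On the size of smooth-Nisnevich covers of Artin stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which quasi-compact and quasi-separated Artin $n$-stacks have a smooth presentation by an affine scheme to which all field-valued points lift. For every quasi-separated Artin stack, we also compute the least relative dimension of a presentation with this lifting property. As a consequence, To\"en's special stacks are characterized by the existence of a smooth-Nisnevich hypercovering by affine schemes.
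\end{abstract}

\maketitle

\section{Introduction}

Motivic homotopy theory is built on the Nisnevich topology. To study a stack by descent in this theory, one needs a smooth presentation that is surjective on points over all fields. For finiteness statements, one also needs the presentation to be small.

In this note, we determine how small such a presentation can be: when it can be taken quasi-compact, and what its least relative dimension is. We do this for Artin $n$-stacks, for all $n$ and without noetherian hypotheses. Algebraic stacks in the usual sense are the case $n=1$.

\begin{definition}[\cite{Pir18,DH}]
A smooth morphism of Artin stacks $\sY\to\sX$ is a \emph{smooth-Nisnevich covering} if $\sY(K)\to\sX(K)$ is surjective on isomorphism classes for every field $K$.
\end{definition}

Coverings of this kind by schemes were constructed in \cite[\S6]{LMB} and \cite[App.~B]{Ces15}, and without separation hypotheses in \cite{DH,CD24}. These schemes are usually infinite disjoint unions of unbounded dimension. Pirisi \cite{Pir18} found coverings of finite type for stacks of finite type over an infinite field with affine stabilizers. Aizenbud and Avni \cite{AA} obtained related results for finite, real closed and perfect fields. Deshmukh and Hall \cite[Thm.~1.2]{DH} then proved that every quasi-compact and quasi-separated (qcqs) algebraic stack with affine stabilizers has a smooth-Nisnevich covering by an affine scheme. Our first theorem extends their result to a necessary and sufficient criterion for all higher stacks. Recall that $\pi_1(\sX,x)$ is the stabilizer of $x$ when $n=1$.

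\begin{theorem}\label{T:affine}
A qcqs Artin $n$-stack $\sX$ has a smooth-Nisnevich covering by an affine scheme if and only if the following hold at every geometric point $x$:
\begin{enumerate}
\item[(a)] $\pi_1(\sX,x)$ is affine;
\item[(b)] $\pi_2(\sX,x)$ is unipotent;
\item[(c)] $\pi_i(\sX,x)_{\red}$ is unipotent for all $i\geq3$.
\end{enumerate}
If \textup{(b)} or \textup{(c)} fails, then $\sX$ does not even have a smooth-Nisnevich covering by a scheme of bounded relative dimension.
\end{theorem}

Thus the answer is different in degrees $1$, $2$ and $\geq 3$. In characteristic $p$, the group $\mu_p$ is allowed in every degree except $2$.

Our second theorem gives the optimal dimension, with no hypothesis on the homotopy groups. A point $\xi$ of a quasi-separated Artin stack has a residual gerbe $\sG_\xi$, which is smooth over a field $\kappa(\xi)$ of dimension $\sum_i(-1)^i\dim\pi_i$. Its \emph{essential dimension} $\ed\sG_\xi$ is the least $e\leq\infty$ such that, for every extension $K/\kappa(\xi)$, every object of $\sG_\xi(K)$ descends to a subextension of transcendence degree at most $e$ \cite{BR97,BRV11}. Put
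\[
r(\sX)=\sup_{\xi\in|\sX|}\bigl(\ed\sG_\xi-\dim\sG_\xi\bigr).
\]

\begin{theorem}\label{T:dimension}
Let $\sX$ be a quasi-separated Artin $n$-stack and let $r$ be an integer. There is a smooth-Nisnevich covering $X\to\sX$ of relative dimension at most $r$, with $X$ a scheme, if and only if $r(\sX)\leq r$. If $\sX$ is quasi-compact and satisfies \textup{(a)--(c)}, then $r(\sX)<\infty$, and $X$ can be chosen affine for every $r\geq r(\sX)$.
\end{theorem}

For $BG$, with $G$ a smooth affine group over an infinite field, this is the classical description of essential dimension by versal torsors \cite{BF03}. We have not found the general formula in the literature, even for Deligne--Mumford stacks. The case $r=0$ gives the following.

\begin{corollary}\label{C:etale}
A quasi-separated algebraic stack has an \'etale smooth-Nisnevich covering by a scheme if and only if it is an algebraic space.
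\end{corollary}

In particular, the last assertion of \cite[Thm.~1.2]{DH}, that the covering scheme can be taken \'etale over any Deligne--Mumford stack, does not hold as stated; see Example~\ref{E:etale}. For quasi-separated stacks, Theorem~\ref{T:dimension} is the sharp replacement.

To describe the motivic homotopy type of a higher stack by schemes, one needs a hypercovering rather than a single covering. Following To\"en \cite{Toe05}, we call $\sX$ \emph{special} if $\pi_1$ is affine and $\pi_i$ is unipotent for all $i\geq 2$, at every geometric point. Moduli stacks of perfect complexes are examples.

\begin{theorem}\label{T:hyper}
A qcqs Artin $n$-stack has a smooth-Nisnevich hypercovering by affine schemes if and only if it is special.
\end{theorem}

\begin{remark}
Several ingredients come from earlier work. The theory of higher gerbes is due to To\"en \cite[\S2]{Toe05}, who works over a noetherian base. Proposition~\ref{P:charts} is the argument of \cite{LMB,Ces15,DH,CD24}, and Lemma~\ref{L:select} is a variant of \cite[Prop.~2.6]{DH}. Lower bounds for the essential dimension of a cohomology class were obtained from exterior algebra over strictly henselian fields by Ofek and Reichstein \cite{OR24}, and in characteristic $p$ by McKinnie \cite{McK17}. The additional difficulty in Proposition~\ref{P:infinite} is that the Postnikov invariants of a stack could cancel such classes.
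\end{remark}

\noindent\textbf{Conventions.} Stacks are fppf sheaves of spaces on affine schemes. Cohomology of group schemes, homotopy sheaves and truncations $\tau_{\leq i}$ are taken in the fppf topology. An Artin $0$-stack is an algebraic space. An Artin $n$-stack is a stack whose diagonal is representable by Artin $(n-1)$-stacks and which has a smooth atlas by a scheme. An Artin stack is an Artin $n$-stack for some $n$. It is \emph{quasi-separated} if all the diagonals $\sX\to\sX^{S^i}$, $i\geq0$, are quasi-compact. For $n=1$ these are the notions of \cite{Stacks}. The relative dimension of smooth morphisms is additive under composition and may be negative. Unipotent group schemes need not be smooth or connected.

\section{Smooth-Nisnevich covers by affine schemes}\label{S:affine}

Three examples show what can go wrong, and what unexpectedly goes right.

\begin{example}\label{E:EM}
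Let $H$ be a commutative group scheme of finite type over a field $k$, and let $B^iH$ be the Eilenberg--MacLane stack. Its $K$-points are classified by $\HH^i(K,H)$. For $i\geq2$ the morphism $\Spec k\to B^iH$ is smooth, because its fiber $B^{i-1}H$ is. In characteristic $p$ we have $\HH^3(K,\mu_p)=0$ (Lemma~\ref{L:vanishing}), so a single point is a smooth-Nisnevich covering of $B^3\mu_p$. In contrast, $B^2\mu_p$ classifies $p$-torsion Brauer classes, whose index is unbounded.
\end{example}

\begin{example}\label{E:etale}
A scheme that is \'etale over $B(\Z/2)_\CC$ is \'etale over $\CC$, and so is a disjoint union of copies of $\Spec\CC$. The torsor $\CC(\sqrt t)/\CC(t)$ does not lift to it.
\end{example}

\begin{example}\label{E:qs}
Theorem~\ref{T:affine} fails without quasi-separatedness. Let $\mu$ be the discrete group of all complex roots of unity. Then $\sX=\GG_{m,\CC}/\mu$ is a quasi-compact algebraic space. If $X\to\sX$ is a morphism from an affine scheme, then the pullback of the torsor $\GG_m\to\sX$ has finite order in $\HH^1(X,\mu)=\colim\HH^1(X,\mu_m)$. Its pullback along $\Spec\CC(t^m)\to\GG_m/\mu_m\to\sX$ has order $m$. These points therefore cannot all lift to $X$.
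\end{example}

We will use the following foundational facts.
\begin{enumerate}
\item[(F1)] Replacing smooth atlases by atlases that are flat and locally of finite presentation does not change the class of Artin stacks \cite[Thm.~2.1]{Toe11}. In particular, representability by Artin $n$-stacks is fppf-local on the base.
\item[(F2)] If $\sZ\to\sY$ is faithfully flat and locally of finite presentation, and the composite $\sZ\to\sY\to\sX$ is smooth, then $\sY\to\sX$ is smooth \cite[Tag 05B5]{Stacks}.
\item[(F3)] Let $\sZ=\lim\sZ_\lambda$ be a cofiltered limit of qcqs Artin stacks over an Artin stack $\sS$, with affine transition maps. If $\sF\to\sS$ is locally of finite presentation, then $\Map_\sS(\sZ,\sF)=\colim\Map_\sS(\sZ_\lambda,\sF)$. A morphism of finitely presented $\sZ_\lambda$-stacks that becomes faithfully flat over $\sZ$ does so over some $\sZ_\mu$ \cite[8.14.2, 8.10.5, 11.2.6]{EGA}.
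\end{enumerate}
The references for (F2) and (F3) concern schemes. The statements pass to Artin stacks in the usual way, by choosing atlases and inducting on $n$.

\subsection{Residual gerbes and charts}
The first lemma is \cite[\S2.2]{Toe05} without finiteness hypotheses.

\begin{lemma}\label{L:gerbe}
Let $\sY$ be an Artin stack whose inertia $\sY^{S^1}\to\sY$ is flat and locally of finite presentation. Then $M=\pi_0\sY$ is an algebraic space and $\sY\to M$ is smooth. If $\sY$ is qcqs, then so is $M$.
\end{lemma}

\begin{proof}
Let $U\to\sY$ be a smooth atlas. The graph $U\to\sY\times_MU$ is an epimorphism, and its pullback along itself is $U\times_\sY\sY^{S^1}\to U$. By (F1) and (F2), $\sY\times_MU$ is an Artin stack, smooth over $U$. Hence $U\times_MU$ is a $0$-truncated Artin stack, that is, an algebraic space, and it is smooth over $U$. So $M$ is the quotient of $U$ by a smooth equivalence relation, and $\sY\to M$ is smooth. If $\sY$ is qcqs, take $U$ affine. Then $U\times_MU$ is quasi-compact, being the image of $U\times_\sY U$.
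\end{proof}

Let $\sX$ be quasi-separated and let $x\in\sX(K)$. The loop stack $\Omega^i_x\sX$ is a group stack of finite presentation over $K$ for $i\geq1$, so its inertia is $\Omega^i_x\sX\times_K\Omega^{i+1}_x\sX$. By the lemma, $\pi_i(\sX,x)=\pi_0\Omega_x^i\sX$ is a quasi-separated group algebraic space of finite type over $K$, and hence a group scheme \cite[Tags 08BH, 0B8F]{Stacks}.

By a \emph{gerbe} over a field $\kappa$ we mean a qcqs Artin stack $\sG$ of finite type over $\kappa$ with $\pi_0\sG=\Spec\kappa$. It has a point over a finite extension $\kappa'$, and every such point $\Spec\kappa'\to\sG$ is faithfully flat and of finite presentation. Hence every morphism to $\sG$ is flat, and $\sG$ is smooth over $\kappa$ by Lemma~\ref{L:gerbe}. The truncation $\tau_{\leq1}\sG$ becomes $B\pi_1$ over $\kappa'$, so it is an algebraic stack and again a gerbe.

A subset of a qcqs Artin stack is \emph{constructible} if it is a finite union of differences of quasi-compact opens. Every cover by constructible subsets has a finite subcover, as one sees on an affine atlas. A non-noetherian stack need not have a constructible stratification by gerbes, and we use the following lemma instead.

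\begin{lemma}\label{L:residual}
Let $\sX$ be a qcqs Artin stack and let $\xi\in|\sX|$. There is a cofiltered family of constructible locally closed substacks $\sZ_\lambda$, affine over a fixed quasi-compact open substack, such that $\bigcap|\sZ_\lambda|=\{\xi\}$ and $\sG_\xi=\lim\sZ_\lambda$ is a gerbe over a field $\kappa(\xi)$.
\end{lemma}

\begin{proof}
Give the closure of $\xi$ its reduced structure. Its inertia is of finite type over it. Apply generic flatness over a reduced base \cite[Tag 052B]{Stacks} to affine atlases. This gives a nonempty quasi-compact open $\sY$ of the closure over which the inertia is flat and of finite presentation. By Lemma~\ref{L:gerbe}, $\pi_0\sY$ is a reduced, irreducible, qcqs algebraic space. After shrinking $\sY$, we have $\pi_0\sY=\Spec B$ for a domain $B$.

Choose a quasi-compact open $\sU\subseteq\sX$ in which $\sY$ is closed. Then $\sY$ is the limit of the reduced constructible closed substacks $\sZ\subseteq\sU$ containing it, and $B=\Gamma(\sY,\sO)=\colim\Gamma(\sZ,\sO)$. Take for the $\sZ_\lambda$ the substacks $\sZ[1/b]$, where $b\in\Gamma(\sZ,\sO)$ has nonzero image in $B$. Their limit is the generic fiber of $\sY\to\Spec B$.
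\end{proof}

A morphism from a reduced stack to $\sX$ with image $\{\xi\}$ factors through each $\sZ_\lambda$, and hence through $\sG_\xi$. This characterizes the \emph{residual gerbe} $\sG_\xi$. If $\sX$ is only quasi-separated, we define $\sG_\xi$ using a quasi-compact open neighborhood of $\xi$. Since $\sG_\xi\to\sX$ is a monomorphism, it preserves the groups $\pi_i$ for $i\geq1$. For a scheme $X$ over $\sX$, we write $X_\xi$ for the scheme $X\times_\sX\sG_\xi$.

\begin{proposition}\label{P:charts}
Let $\sX$ be an Artin stack.
\begin{enumerate}
\item Every point $x\colon\Spec K\to\sX$ lifts to an affine scheme that is smooth over $\sX$.
\item Suppose that $\sX$ is smooth over a scheme $V$, and let $v\in V$. Every $\kappa(v)$-point of $\sX$ above $v$ extends to a section over a Nisnevich neighborhood of $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), choose a smooth morphism $U\to\sX$, with $U$ affine, whose image contains $x$. Then $x$ lifts to $U$ over a separable extension $K[t]/(g)$, say of degree $d$. Let $S$ be the affine $\Z$-scheme of monic separable polynomials of degree $d$. Let $\sX'(T)$ classify a point of $\sX(T)$, a polynomial $h\in S(T)$, and a lift of the point to $U$ over $T[t]/(h)$. By construction $x$ lifts to $\sX'$.

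Let $S'\to S$ be the finite \'etale cover that orders the roots. Then $\sX'\times_SS'=(U/\sX)^d\times S'$, where $(U/\sX)^d$ is the $d$-fold fiber product. Thus $\sX'$ is an Artin stack, smooth over $\sX$. If $\sX$ is an $n$-stack with $n\geq1$, then $\sX'$ is an $(n-1)$-stack. If $\sX$ is an algebraic space, then $(U/\sX)^d\to U^d$ is a monomorphism, so $\sX'$ is a separated algebraic space. If $\sX$ is a separated algebraic space, then $\sX'$ is affine. Iterating proves (1).

Part (1) reduces (2) to the case of schemes, which is \cite[18.5.17]{EGA}.
\end{proof}

\subsection{Boundedness}
Call a subset $\Sigma\subseteq|\sX|$ \emph{bounded} if there is a morphism $Y\to\sX$ from a quasi-compact scheme to which every field-valued point in $\Sigma$ lifts. This morphism is not required to be smooth. Finite unions of bounded sets are bounded.

\begin{lemma}\label{L:select}
Suppose that $|\sX|$ is bounded, and let $X\to\sX$ be a smooth-Nisnevich covering by a scheme. Then the disjoint union of finitely many affine opens of $X$ is a smooth-Nisnevich covering of $\sX$.
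\end{lemma}

\begin{proof}
Take $Y\to\sX$ as in the definition; we may assume that $Y$ is affine. For $y\in Y$, the point $\Spec\kappa(y)\to\sX$ lifts to an affine open $X_y\subseteq X$. Now $\Spec\kappa(y)$ is a limit of finitely presented affine subschemes of $Y$. By (F3), the lift extends to one of these, say $Y_y$. The sets $Y_y$ are constructible, so finitely many of them cover $Y$. The corresponding $X_y$ suffice.
\end{proof}

Conditions (b) and (c) enter through the next two lemmas.

\begin{lemma}\label{L:vanishing}
Let $H$ be a commutative group scheme of finite type over a field $K$. If $H$ is unipotent, then $\HH^j(K,H)=0$ for $j\geq2$. If $(H_{\bar K})_\red$ is unipotent, then $\HH^j(K,H)=0$ for $j\geq3$.
\end{lemma}

\begin{proof}
A unipotent group is an iterated extension of closed subgroups of $\GG_a$. Each of these is $\GG_a$ or the kernel of an epimorphism $\GG_a\to\GG_a$ \cite[IV, \S2]{DG}. This proves the first claim.

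For the second, we may assume that $K$ has characteristic $p>0$. The group $H$ is affine, so it is an extension of a unipotent group by a group $M$ of multiplicative type \cite[IV, \S3, 1.1]{DG}. Our hypothesis makes $M$ infinitesimal. Write $M$ as the kernel of an isogeny of tori $T\to T'$. Over a separable closure $K^s$, the map $T(K^s)\to T'(K^s)$ is injective, and its cokernel $C$ is killed by a power of $p$. Since tori are smooth, $\HH^j(K,M)=\HH^{j-1}(\mathrm{Gal}(K^s/K),C)$. This vanishes for $j\geq3$ because $\mathrm{cd}_p(K)\leq1$ \cite[II, \S2.2]{Ser}.
\end{proof}

\begin{lemma}\label{L:points}
Let $\sG$ be a gerbe over a field $\kappa$.
\begin{enumerate}
\item Suppose that, geometrically, $\pi_1$ is commutative and unipotent and $(\pi_i)_\red$ is unipotent for $i\geq2$. Then $\sG(\kappa)\neq\emptyset$.
\item The morphism $\rho\colon\sG\to\tau_{\leq1}\sG$ and its diagonal are smooth. If $\sG$ satisfies \textup{(b)} and \textup{(c)}, then $\rho$ is bijective on isomorphism classes of $K$-points for all $K/\kappa$.
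\item If $\pi_1$ is affine, then there is a morphism $\sG\to B\GL_N$ that is injective on $\pi_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we climb the Postnikov tower. The fiber of $\tau_{\leq i}\sG\to\tau_{\leq i-1}\sG$ over a $\kappa$-point is an $i$-gerbe banded by a $\kappa$-form $H$ of $\pi_i$. It has a $\kappa$-point if its class in $\HH^{i+1}(\kappa,H)$ is zero \cite[\S7.2.2]{HTT}. This group vanishes by Lemma~\ref{L:vanishing}.

For (2), the fibers of $\rho$ over fields are gerbes with homotopy groups $1,\pi_2,\pi_3,\dots$. The fibers of its diagonal are gerbes with homotopy groups $\pi_2,\pi_3,\dots$. The targets of both morphisms are gerbes, so smoothness can be tested on a fiber, where it holds. Under (b) and (c), all these fibers have rational points by (1). For $\rho$ this gives surjectivity, and for the diagonal it gives injectivity.

For (3), we may replace $\sG$ by $\tau_{\leq1}\sG$. Choose a finite extension $\kappa'$ with $\sG_{\kappa'}=B\pi_1$, and a faithful representation $E$ of $\pi_1$. Let $q\colon\sG_{\kappa'}\to\sG$ be the projection. Then $q_*E$ is a vector bundle, and it is faithful because $q^*q_*E\to E$ is surjective.
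\end{proof}

\begin{proposition}\label{P:bounded}
If a qcqs Artin stack $\sX$ satisfies \textup{(a)--(c)}, then $|\sX|$ is bounded.
\end{proposition}

\begin{proof}
It suffices to show that each $\xi\in|\sX|$ lies in a bounded constructible subset. Write $\sG_\xi=\lim\sZ_\lambda$ as in Lemma~\ref{L:residual}, and put $\kappa=\kappa(\xi)$.

Suppose first that $\pi_1$ is trivial at $\xi$. By Lemma~\ref{L:points}(1), there is a section $s\colon\Spec\kappa\to\sG_\xi$. It is faithfully flat. So is its diagonal $\Spec\kappa\to\Omega_s\sG_\xi$, since $\Omega_s\sG_\xi$ is a gerbe when $\pi_1$ is trivial. Lift $s$ to an affine scheme $X$ that is smooth over $\sX$. The lift is a rational point of the finite type $\kappa$-scheme $X_\xi=\lim X\times_\sX\sZ_\lambda$. It therefore spreads out to a finitely presented closed subscheme $V\subseteq X\times_\sX\sZ_\lambda$. By (F3), after increasing $\lambda$, both $V\to\sZ_\lambda$ and $V\to V\times_{\sZ_\lambda}V$ are faithfully flat and of finite presentation.

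Consequently, the fiber $V_x$ over any point $x\in\sZ_\lambda(K)$ is a gerbe over $K$. Since $V$ is a scheme, we have $\pi_i(V_x)\cong\pi_{i+1}(\sX,x)$ geometrically for $i\geq1$. Conditions (b) and (c) at $x$ and Lemma~\ref{L:points}(1) show that $V_x(K)\neq\emptyset$. Thus $|\sZ_\lambda|$ is bounded.

In general, choose $\sG_\xi\to B\GL_N$ as in Lemma~\ref{L:points}(3), and extend it to some $\sZ_\lambda$ by (F3). Let $f\colon\sP\to\sZ_\lambda$ be the resulting $\GL_N$-torsor. Then $\sP$ is qcqs, satisfies (a)--(c), and has trivial $\pi_1$ at all points above $\xi$. By the first case, each of these points lies in a bounded constructible subset of $\sP$. These subsets, together with the complements of the $f^{-1}(\sZ_\mu)$, form a constructible cover of $\sP$. Passing to a finite subcover, we find that some $f^{-1}(\sZ_\mu)$ is bounded. By Hilbert's Theorem~90, so is $|\sZ_\mu|$.
\end{proof}

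\subsection{Unboundedness}
In this subsection $k$ is an algebraically closed field of characteristic $p\geq0$, and all fields and subfields contain $k$. We write $\Gamma_K$ for the absolute Galois group of $K$.

Fix a prime $\ell\neq p$. We say that $K$ has \emph{type $N$} if it is perfect and $\Gamma_K\cong\Z_\ell^N$. Such fields exist for all $N$. Indeed, the absolute Galois group of $k((t_1))\cdots((t_N))$ is an extension of $\prod_{q\neq p}\Z_q^N$ by a pro-$p$ group (trivial if $p=0$). So we may take the perfect closure of the fixed field of an $\ell$-Sylow subgroup.

\begin{lemma}\label{L:type}
Let $K$ have type $N$. Let $H$ be a commutative group scheme of finite type over $k$, and let $T\subseteq H(k)$ be the subgroup of $\ell$-power torsion.
\begin{enumerate}
\item If $F$ is algebraically closed in $K$ and has transcendence degree at most $e$ over $k$, then $\Gamma_K\to\Gamma_F$ is surjective and $F$ has type at most $e$.
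\item The natural map
\[
\textstyle\bigwedge^j\Hom(\Gamma_K,\Z_\ell)\otimes T=\HH^j(\Gamma_K,T)\longrightarrow\HH^j(K,H)
\]
is surjective for $j=1$ and bijective for $j\geq2$. In particular, $\HH^j(K,H)=0$ for $j>N$.
\item For $j\geq1$, the group $\HH^j(K,H)$ is generated by classes that come from subfields of type at most $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the field $F$ is perfect and $K/F$ is regular, so $\Gamma_F$ is a quotient of $\Z_\ell^N$. Its cohomological dimension is at most $e$ \cite[II, \S4.2]{Ser}. Hence it is torsion-free of rank at most $e$.

In (2), we have $\HH^j(K,H)=\HH^j(\Gamma_K,H(\bar K))$ because $K$ is perfect. Multiplication by $\ell$ on $H$ is \'etale. So $T$ is all the $\ell$-power torsion of $H(\bar K)$, and the finite index subgroup $H^0(\bar K)$ is $\ell$-divisible. It follows that $H(\bar K)/T$ is uniquely $\ell$-divisible, and so has no higher cohomology for the pro-$\ell$ group $\Gamma_K$. The long exact sequence gives the claim.

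In (3), choose $t_1,\dots,t_N\in K^\times$ giving a basis of $K^\times/K^{\times\ell}$. Their Kummer characters $\chi_1,\dots,\chi_N$ form a basis of $\Hom(\Gamma_K,\Z_\ell)$. By (2), the classes $\chi_{a_1}\cup\dots\cup\chi_{a_j}\cup\tau$ with $\tau\in T$ generate $\HH^j(K,H)$. Such a class comes from the algebraic closure of $k(t_{a_1},\dots,t_{a_j})$ in $K$, which has type at most $j$ by (1).
\end{proof}

The next lemma says that, over these fields, the lower stages of a Postnikov tower cannot kill a cohomology class.

\begin{lemma}\label{L:nocancel}
Let $(\sG,o)$ be a pointed gerbe over $k$ with trivial $\pi_1$, and put $\sG_j=\tau_{\leq j}\sG$. Let $K$ have type $N$ and let $j\geq2$. Then the map of pointed sets $\HH^j(K,\pi_j)\to\pi_0(\sG_j(K))$ has trivial kernel.
\end{lemma}

\begin{proof}
Put $P_j(K)=\pi_1(\sG_j(K),o)$. The fiber sequence $B^j\pi_j\to\sG_j\to\sG_{j-1}$ gives an exact sequence, natural in $K$:
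\[
\HH^{j-1}(K,\pi_j)\to P_j(K)\to P_{j-1}(K)\to\HH^j(K,\pi_j)\to\pi_0(\sG_j(K)).
\]
We must show that $P_j(K)\to P_{j-1}(K)$ is surjective. We prove this by induction on $j$, together with the following statement: $P_j(K)$ is generated by the images of the groups $P_j(F)$, where $F\subseteq K$ has type at most $j-1$. The latter holds for $j=1$, since $P_1(K)$ is trivial.

Assume it for $j-1$. If $F$ has type at most $j-2$, then $\HH^j(F,\pi_j)=0$ by Lemma~\ref{L:type}(2), so $P_j(F)\to P_{j-1}(F)$ is surjective. Thus the given generators of $P_{j-1}(K)$ lift to elements of $P_j(K)$ that come from the same subfields. This proves surjectivity. The group $P_j(K)$ is generated by these lifts and the image of $\HH^{j-1}(K,\pi_j)$, so Lemma~\ref{L:type}(3) completes the induction.
\end{proof}

\begin{proposition}\label{P:infinite}
A gerbe of finite essential dimension over any field satisfies \textup{(b)} and \textup{(c)}.
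\end{proposition}

\begin{proof}
Essential dimension does not increase when we extend the base field. So let $(\sG,o)$ be a pointed gerbe over $k$. The fiber $\widetilde\sG$ of $\sG\to B\pi_1$ is a gerbe with trivial $\pi_1$ and the same higher homotopy groups. It is a $\pi_1$-torsor over $\sG$. If the image in $\sG$ of a point of $\widetilde\sG$ descends to $F$, then the point itself descends to a residue field of a $\pi_1$-torsor over $F$. Hence $\ed\widetilde\sG\leq\ed\sG+\dim\pi_1$. We may therefore assume that $\pi_1$ is trivial. Put $e=\ed\sG$ and $\sG_j=\tau_{\leq j}\sG$. As $\pi_1$ is trivial, the fibers of $\sG_j\to\sG_{j-1}$ are banded by $\pi_j$ itself.

\emph{Step 1: no $\pi_i(k)$ contains an element of prime order $\ell\neq p$.} Suppose otherwise. Fix $\ell$, let $m\geq2$ be the largest index for which such an element exists, and choose $\Z/\ell\subseteq\pi_m(k)$. Since $m\geq2$, there is an $N$ with
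\[
\binom Nm>e\left(N+\binom N{m-1}\right).
\]
Let $K$ have type $N$ and put $V=\Hom(\Gamma_K,\Z/\ell)$. By counting elements, there is a class $\alpha\in\bigwedge^mV=\HH^m(K,\Z/\ell)$ that is not of the form
\begin{equation}\label{E:slice}
\lambda_1\wedge\beta_1+\dots+\lambda_e\wedge\beta_e,\qquad\lambda_a\in V,\quad\textstyle\beta_a\in\bigwedge^{m-1}V.
\end{equation}
The image of $\alpha$ in $\HH^m(K,\pi_m)$ defines a $K$-point of $\sG_m$. For $i>m$ we have $\HH^{i+1}(K,\pi_i)=0$, by Lemma~\ref{L:type}(2) and the choice of $m$. So this point lifts to some $x\in\sG(K)$.

By assumption, $x$ descends to a subfield $F$ of transcendence degree at most $e$. We may take $F$ algebraically closed in $K$. Put $K'=K\bar F\subseteq\bar K$. By Lemma~\ref{L:type}(1), the group $\Gamma_{K'}=\ker(\Gamma_K\to\Gamma_F)$ is a direct summand of $\Gamma_K$ of corank at most $e$. In particular, Lemmas~\ref{L:type} and~\ref{L:nocancel} apply to $K'$. All objects of $\sG(\bar F)$ are isomorphic, so $x_{K'}\cong o$. By Lemma~\ref{L:nocancel}, $\alpha$ vanishes in $\HH^m(K',\pi_m)$. By Lemma~\ref{L:type}(2), it then vanishes in $\bigwedge^mV'$, where $V'=\Hom(\Gamma_{K'},\Z/\ell)$. But $V\to V'$ is surjective with kernel of dimension at most $e$. Hence $\alpha$ has the form \eqref{E:slice}, a contradiction.

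It follows that $(\pi_i)_\red$ is unipotent for all $i\geq2$. Indeed, its largest smooth connected affine subgroup $L$ contains no torus, and so is unipotent. Then $L(k)$ is $\ell$-divisible for all $\ell\neq p$, so $(\pi_i)_\red/L$ has no $\ell$-torsion either. This quotient is proper by Chevalley's theorem, so it is a finite $p$-group (trivial if $p=0$). This proves (c), and also (b) if $p=0$.

\emph{Step 2: $\pi_2$ is unipotent if $p>0$.} The commutative affine group $\pi_2$ is the product of a unipotent group and a diagonalizable group. If the latter is nontrivial, then $\pi_2$ has a direct factor $\mu_q$, where $q>1$ is a power of $p$. By Step~1 and Lemma~\ref{L:points}(1), the fibers of $\sG\to\sG_2=B^2\pi_2$ over fields have rational points. We obtain surjections, natural in $K$:
\[
\pi_0(\sG(K))\to\HH^2(K,\pi_2)\to\HH^2(K,\mu_q)=\Br(K)[q].
\]
Thus every class in $\Br(K)[q]$ comes from $\Br(F)[q]$ for some $F$ of transcendence degree at most $e$. Frobenius acts on Brauer groups as multiplication by $p$, so $\Br(F)[q]$ is split by $F^{1/q}$. As $[F^{1/q}:F]\leq q^e$, every $q$-torsion class over every extension of $k$ has index at most $q^e$. This is false: for every $s$, the division ring of fractions of the $s$th Weyl algebra over $k$ has degree $p^s$ over its center, and is a tensor product of algebras of degree $p$.
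\end{proof}

It remains to treat $\pi_1$. Here we use the classical fact that torsors under an abelian variety have unbounded period.

\begin{lemma}\label{L:nonaffine}
Let $G$ be a group scheme of finite type over $k$. Suppose that all field-valued points of $BG$ lift along a morphism $X\to BG$, where $X$ is a scheme of finite type over $k$. Then $G$ is affine.
\end{lemma}

\begin{proof}
After pulling back along the finite morphism $BG^0_\red\to BG$, we may assume that $G$ is smooth and connected. The $G$-torsor on $X$ is trivialized by an \'etale cover of finite type. Hence there is a $d$ such that every $G$-torsor over a field is split by a separable extension of degree at most $d$.

If $G$ is not affine, then it has a nonzero abelian variety $A$ as a quotient, and its center $Z$ surjects onto $A$ \cite{Ros56}. Choose a prime $\ell>d$, different from $p$, that does not divide the number of components of $\ker(Z\to A)$. The $k$-points of this kernel are $\ell$-divisible. So there is a subgroup $\Z/\ell\subseteq Z$ that injects into $A$. Let $K=k(t)$, and consider the $G$-torsor induced by $K(t^{1/\ell})/K$. Since $A(K)=A(k)$ is divisible, the maps $\HH^1(K,\Z/\ell)\to\HH^1(K,A[\ell])\to\HH^1(K,A)$ are injective. Our torsor therefore maps to a class of order $\ell$ in $\HH^1(K,A)$. By restriction and corestriction, every separable splitting field has degree divisible by $\ell$. This is a contradiction.
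\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:affine}]
By Proposition~\ref{P:charts}, $\sX$ has a smooth-Nisnevich covering by a scheme. If (a)--(c) hold, then Proposition~\ref{P:bounded} and Lemma~\ref{L:select} give an affine one.

Conversely, let $X\to\sX$ be a smooth-Nisnevich covering by a scheme, of relative dimension at most $r$, and let $\xi\in|\sX|$. The scheme $X_\xi$ is smooth over $\kappa(\xi)$. Every field-valued point of $\sG_\xi$ lifts to $X_\xi$, and so descends to one of its residue fields. Hence
\begin{equation}\label{E:lower}
\ed\sG_\xi\leq\dim X_\xi\leq r+\dim\sG_\xi.
\end{equation}
Proposition~\ref{P:infinite} now gives (b) and (c). If $X$ is affine, then such an $r$ exists and $X_\xi$ is of finite type. By Lemma~\ref{L:points}(2), every field-valued point of $\tau_{\leq1}\sG_\xi$ lifts to $X_\xi$. Over an algebraic closure of $\kappa(\xi)$, Lemma~\ref{L:nonaffine} gives (a).
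\end{proof}

\section{Smooth-Nisnevich covers of least dimension}\label{S:dimension}

Before proving Theorem~\ref{T:dimension}, we compute $r(\sX)$ in some cases.

\begin{example}
Let $\sX$ be the stack of principally polarized complex abelian varieties of dimension $g$. Then $r(\sX)=g$. Indeed, the finite stabilizers act faithfully on the Hodge bundle. So every field-valued point of $\sG_\xi$ lifts to the free locus in this bundle, and $\ed\sG_\xi\leq g$. For an elliptic curve $E$, the stabilizer of $E^g$ contains $(\Z/2)^g$, which has essential dimension $g$ \cite{BR97}.
\end{example}

\begin{example}
Let $\sX$ be a $\mu_2$-gerbe over a field of characteristic zero whose Brauer class has index $2^s$. Then $r(\sX)=2^s$ by \cite[Thm.~4.1]{BRV11}. So $r(\sX)$ cannot be bounded in terms of the stabilizers alone.
\end{example}

\begin{example}
If $A$ is a complex abelian variety of dimension $g>0$, then $\ed BA=2g$ \cite{Bro07}. Thus $BA$ has a smooth-Nisnevich covering by a scheme of relative dimension $3g$ and no less, although it has no quasi-compact one.
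\end{example}

The proof has two parts. We first construct small charts of a gerbe, and then extend them to the ambient stack. The difficulty in the first part is that, in positive characteristic, a small field of definition need not be smooth over the gerbe.

\begin{proposition}\label{P:smallchart}
Let $\sG$ be a gerbe over $\kappa$ that is an Artin $1$-stack, and suppose that $e=\ed\sG$ is finite. Every $x\in\sG(K)$ lifts along a smooth morphism $V\to\sG$, where $V$ is a $\kappa$-scheme of finite type and $\dim V\leq e$.
\end{proposition}

\begin{proof}
We may assume that $K/\kappa$ is finitely generated. Suppose first that $K$ is infinite.

\emph{Step 1.} We construct a morphism of gerbes $\sG\to\sH$ such that:
\begin{itemize}
\item $\sH$ is a $1$-stack with smooth stabilizers;
\item the map on stabilizers is finite and faithfully flat; and
\item the image of $x$ descends to a separable subextension $K_1/\kappa$ of $K/\kappa$.
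\end{itemize}
In characteristic zero, take $\sH=\sG$ and $K_1=K$. In characteristic $p$, let $t$ be a transcendence basis of $K/\kappa$, and let $K_1$ be the separable closure of $\kappa(t)$ in $K$. Choose a power $q$ of $p$ with $K^q\subseteq K_1$. The $q$-power relative Frobenius of $\Spec K$ over $\kappa$ factors through $\Spec K_1$. So the image of $x$ under the relative Frobenius $\sG\to\sG^{(q)}$ descends to $K_1$. Let $\sH$ be the rigidification \cite[Thm.~A.1]{AOV08} of $\sG^{(q)}$ along the kernel of a high power of Frobenius on its inertia. The stabilizers of $\sH$ are then smooth \cite[VII$_{\mathrm A}$, 8.3]{SGA3}. The map from a stabilizer of $\sG$ to one of $\sH$ is a finite surjective homomorphism with smooth target, so it is faithfully flat.

\emph{Step 2.} We construct a smooth morphism $W\to\sG$, with $W$ an integral affine scheme, such that $x$ lifts to every nonempty open of $W$. Spread out $\Spec K_1\to\sH$ to a morphism $Y\to\sH$, where $Y$ is a smooth integral $\kappa$-scheme with function field $K_1$. This morphism is smooth, because the diagonal of $\sH$ over $\kappa$ is smooth. Hence $\sY=Y\times_\sH\sG$ is smooth over $\sG$. It is also flat over $Y$, its generic fiber $\sY_{K_1}$ is a gerbe with finite stabilizers, and $x$ lifts to a point $y\in\sY_{K_1}(K)$.

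By Lemma~\ref{L:points}(3) and spreading out, after shrinking $Y$ there is a $\GL_N$-torsor $Q\to\sY$ with $Q$ an algebraic space. Let $W\subseteq Q$ be an integral affine open. Every nonempty open of $W$ meets $Q_{K_1}$, by flatness. The fiber $Q_y\cong\GL_{N,K}$ surjects onto $Q_{K_1}$. So such an open pulls back to a nonempty open of $\GL_{N,K}$, which has a $K$-point since $K$ is infinite.

\emph{Step 3.} The point $\Spec\kappa(W)\to\sG$ descends to a subextension $F$ of transcendence degree at most $e$. Spread this out to $V\to\sG$, where $V$ is integral with function field $F$. After shrinking $V$ and $W$, the morphism $W\to\sG$ factors through a faithfully flat morphism $W\to V$. Then $V\to\sG$ is smooth by (F2), and $x$ lifts to $V$ by Step~2.

Now suppose that $K$ is finite. Lift $x$ to an affine scheme $W$ that is smooth over $\sG$, and let $w\in W$ be its image. We may replace $K$ by $\kappa(w)$. Let $G$ be the stabilizer of $x$ and put $\delta=\dim\Lie G$. The fiber $P=W\times_\sG\Spec K$ is smooth over $K$, is a $G$-torsor over $W_K$, and has a rational point $z$ above $w$. As $K/\kappa$ is finite and separable, the fiber of $P\to W$ over $w$ agrees near $z$ with the orbit of $z$, which is a copy of $G$. So the image of $\mathfrak m_w$ in the cotangent space of $P$ at $z$ has codimension $\delta$. Let $V\subseteq W$ be cut out by elements of $\mathfrak m_w$ that map to a basis of this image. Then $V\times_\sG\Spec K$ is smooth of dimension $\delta$ at $z$. After shrinking around $w$, the morphism $V\to\sG$ is therefore smooth of relative dimension $\delta$.

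We compare $\delta$ with $e$ as in \cite{TV13}. The case of the infinite field $K(t)$ gives a nonempty smooth $V'\to\sG$ with $\dim V'\leq e$. Its geometric fiber is smooth and contains a copy of $G$ as a closed subspace, so it has dimension at least $\delta$. Thus $\dim V=\delta+\dim\sG\leq\dim V'\leq e$.
\end{proof}

\begin{proposition}\label{P:extend}
Let $\sX$ be a quasi-separated Artin stack and let $\xi\in|\sX|$. Let $V\to\sG_\xi$ be a smooth morphism from a scheme, of relative dimension $d$ at a point $v$. Then $\Spec\kappa(v)\to\sX$ lifts to an affine scheme that is smooth of relative dimension $d$ over $\sX$.
\end{proposition}

\begin{proof}
Lift $\Spec\kappa(v)\to\sX$ to an affine scheme $W$ that is smooth over $\sX$. Apply Proposition~\ref{P:charts}(2) to $V\times_\sX W\to V$. After replacing $V$ by an affine Nisnevich neighborhood of $v$, we obtain a morphism $V\to W_\xi$ over $\sG_\xi$. Embed $V$ in $\A^N_{\kappa(\xi)}$ and replace $W$ by $W\times\A^N$. Then $V\to W_\xi$ is a closed immersion of smooth $\kappa(\xi)$-schemes. If $c$ is its codimension at $v$, then its ideal is generated by $c$ elements near $v$. The map $\sO_{W,v}\to\sO_{W_\xi,v}$ is surjective, because $W_\xi$ is a limit of subschemes of $W$. After shrinking $W$, we can thus lift these elements to functions $f_1,\dots,f_c$ on $W$. Let $X\subseteq W$ be their zero scheme, so that $X_\xi=V$ near $v$.

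We claim that $X\to\sX$ is smooth at $v$. Choose smooth atlases $U\to\sX$ and $W'\to W\times_\sX U$, and a point $w'\in W'$ above $v$. Let $u\in U$ be its image and put $X'=W'\times_WX$. The point $\Spec\kappa(u)\to\sX$ factors through $\sG_\xi$, over which both $V$ and $W_\xi$ are smooth. Hence the fiber $X'_u$ is smooth at $w'$, of codimension $c$ in $W'_u$. Since $X'$ is cut out by $c$ equations in the smooth $U$-scheme $W'$, the Jacobian criterion shows that $X'\to U$ is smooth at $w'$. The claim follows, because $X'\to X$ is smooth. The relative dimension at $v$ can be computed over $\sG_\xi$, where it is $d$. An affine neighborhood of $v$ in $X$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dimension}]
Necessity is the inequality \eqref{E:lower}, which did not use quasi-compactness. Conversely, suppose that $r(\sX)\leq r$. It suffices to lift each $x\in\sX(K)$ to a scheme that is smooth of relative dimension at most $r$ over $\sX$, and then to take a disjoint union.

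Let $\xi$ be the image of $x$, and put $\sG=\sG_\xi$ and $\sG_1=\tau_{\leq1}\sG$. Then $e=\ed\sG$ is finite, so $\sG$ satisfies (b) and (c) by Proposition~\ref{P:infinite}. By Lemma~\ref{L:points}(2), the morphism $\rho\colon\sG\to\sG_1$ is bijective on isomorphism classes of field-valued points. In particular, $\ed\sG_1=e$. Proposition~\ref{P:smallchart} gives a smooth morphism $V\to\sG_1$ with $\dim V\leq e$, and a lift $\tilde x\in V(K)$ of $\rho(x)$. Let $v\in V$ be its image.

The point $\Spec\kappa(v)\to\sG_1$ lifts to $\sG$, and $\rho$ is smooth. By Proposition~\ref{P:charts}(2), after passing to a Nisnevich neighborhood of $v$, we can lift $V\to\sG_1$ to a morphism $V\to\sG$. This lift is smooth, because the diagonal of $\rho$ is smooth. It sends $\tilde x$ to a point isomorphic to $x$, by the injectivity of $\rho$ on isomorphism classes. Its relative dimension is at most $e-\dim\sG\leq r$. Proposition~\ref{P:extend} now provides the required chart of $\sX$.

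If $\sX$ is quasi-compact and satisfies (a)--(c), then $r(\sX)<\infty$ by Theorem~\ref{T:affine} and \eqref{E:lower}. Proposition~\ref{P:bounded} and Lemma~\ref{L:select} make the covering affine without increasing its relative dimension.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:etale}]
The residual gerbes of a quasi-separated algebraic space are spectra of fields, so Theorem~\ref{T:dimension} applies with $r=0$. Conversely, suppose that $\sX$ has an \'etale smooth-Nisnevich covering by a scheme. Then $\sX$ is Deligne--Mumford, and $\ed\sG_\xi=0$ for all $\xi$. Over an algebraic closure $k$ of $\kappa(\xi)$, the gerbe $\sG_\xi$ becomes $BG$ for a finite group $G$, and every $G$-torsor over an extension of $k$ is trivial. Applied to $k(t_g:g\in G)$ over its field of invariants, this gives $G=1$. So $\sX$ is an algebraic space.
\end{proof}

\section{Applications to the motivic homotopy type of higher stacks}

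Let $X_\bullet\to\sX$ be an augmented semi-simplicial scheme. Let $\sM_j$ be its $j$th matching object in the category of stacks over $\sX$. Thus $\sM_0=\sX$ and $\sM_1=X_0\times_\sX X_0$, and $\sM_j$ depends only on the terms of degree less than $j$. We call $X_\bullet\to\sX$ a \emph{smooth-Nisnevich hypercovering} if every $X_j\to\sM_j$ is a smooth-Nisnevich covering.

\begin{lemma}\label{L:matching}
Let $\sX$ be a qcqs Artin stack. Suppose that $X_i$ is affine and that $X_i\to\sM_i$ is smooth and surjective for all $i<j$. Then $\sM_j$ is a qcqs Artin stack, smooth and surjective over $\sX$. If $z$ is a geometric point of $\sM_j$ with image $x$ in $\sX$, then $\pi_i(\sM_j,z)\cong\pi_{i+j}(\sX,x)$ for all $i\geq1$.
\end{lemma}

\begin{proof}
We may assume that $j\geq1$. Attach the simplices of $\partial\Delta^j$ one at a time, in order of dimension. This writes $\sM_j\to\sX$ as a composite of base changes of the morphisms $X_i\to\sM_i$ with $i<j$, which proves the first claim.

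Let $M_j$ be the matching object of $X_\bullet$ formed without the augmentation. It is a finite limit of affine schemes, and so is affine. We have $\sM_j=M_j\times_{\sX^{\partial\Delta^j}}\sX$. Since $\partial\Delta^j\simeq S^{j-1}$, the geometric fiber of $\sM_j\to M_j$ through $z$ is equivalent to $\Omega^j_x\sX$. This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:hyper}]
Suppose that $\sX$ is special and that $X_0,\dots,X_{j-1}$ have been constructed. By Lemma~\ref{L:matching}, $\sM_j$ is qcqs and special. Theorem~\ref{T:affine} gives a smooth-Nisnevich covering $X_j\to\sM_j$ with $X_j$ affine, and this continues the construction.

Conversely, suppose that an affine hypercovering exists. By Theorem~\ref{T:affine}, every $\sM_j$ satisfies (a) and (b). Condition (a) for $\sM_0$ says that $\pi_1(\sX,x)$ is affine. By Lemma~\ref{L:matching}, condition (b) for $\sM_j$ says that $\pi_{j+2}(\sX,x)$ is unipotent for all $x$.
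\end{proof}

For instance, in characteristic $p$ the stack $B^3\mu_p$ of Example~\ref{E:EM} has an affine smooth-Nisnevich covering but no affine smooth-Nisnevich hypercovering. For special stacks we obtain the following analogue of \cite[Thm.~1.3]{DH}.

\begin{corollary}
Let $\sX$ be a special qcqs Artin stack that is smooth over a field $k$. There is a semi-simplicial scheme $X_\bullet$ over $\sX$, whose terms are smooth affine $k$-schemes, such that $\hocolim X_\bullet\to\sX$ is a Nisnevich local equivalence of presheaves on $Sm/k$. In particular, it is an isomorphism in the Morel--Voevodsky $\A^1$-homotopy category.
\end{corollary}

\begin{proof}
Take $X_\bullet$ as in Theorem~\ref{T:hyper}. Its terms are smooth over $k$ by Lemma~\ref{L:matching}. By (F3), the Nisnevich stalks of $\sX$ and of the $X_j$ are their values on the henselian local rings $R$ of smooth $k$-schemes. By Proposition~\ref{P:charts}(2), each map $X_j(R)\to\sM_j(R)$ is surjective on connected components. So $X_\bullet(R)\to\sX(R)$ is a semi-simplicial hypercovering of spaces, and its homotopy colimit is $\sX(R)$ \cite[\S A.5]{SAG}.
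\end{proof}

\end{document}
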